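\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\setenumerate{label=(\alph*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\stabHom}{\operatorname{\underline{Hom}}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\PR}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\field}{\mathbb{K}}
\newcommand{\dual}{\mathrm{D}}
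\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\newcommand{\lperp}[1]{{}^{\perp_1}{#1}}
\newcommand{\rperp}[1]{{#1}^{\perp_1}}
\newcommand{\sh}{\langle1\rangle}
\tikzcdset{infl/.style={rightarrowtail},defl/.style={twoheadrightarrow}}

\begin{document}

\title[A short proof of the reduction theorem]{A short proof of the reduction theorem for Frobenius extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faber, Marsh and Pressland proved that the perpendicular category $\rperp{\X}$ of a functorially finite rigid subcategory $\X$ of a stably $2$-Calabi--Yau Frobenius extriangulated category is again such a category, and determined its cluster-tilting subcategories.
We derive their theorem from a single application of the dual octahedral axiom.
This produces two conflations with a common term: one gives the projective objects of $\rperp{\X}$, and the other gives its functorial finiteness.
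We also verify directly that the stable category of $\rperp{\X}$ is an Iyama--Yoshino reduction.
\end{abstract}

\maketitle

\section{Introduction}

Cluster algebras without frozen variables are modelled by $2$-Calabi--Yau triangulated categories, beginning with the cluster categories of \cite{BMRRT}.
When frozen variables are present, as for Grassmannians \cite{JKS}, the models are Frobenius categories, with the frozen variables represented by projective-injective objects.
The extriangulated categories of Nakaoka and Palu \cite{NP} accommodate both kinds of example.

Iyama--Yoshino reduction \cite{IY} is the categorical counterpart of deleting some of the variables of a cluster.
Faber, Marsh and Pressland \cite{FMP} studied the counterpart of freezing them instead, and their main theorem is the following \cite[Thms.~1 and~3.21]{FMP}.

\begin{thm*}[Theorem~\ref{t:reduction}]
\label{t:main}
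Let $\X$ be a functorially finite rigid subcategory of a stably $2$-Calabi--Yau Frobenius extriangulated category $\F$, and let $\PR$ consist of the projective-injective objects of $\F$.
Then
\[\rperp{\X}=\{M\in\F:\EE(\X,M)=0\}\]
is extension-closed and functorially finite in $\F$.
It is Frobenius and stably $2$-Calabi--Yau, its projective-injective objects form $\add(\X,\PR)$, and it is weakly idempotent complete whenever $\F$ is.
A subcategory $\T$ is cluster-tilting in $\rperp{\X}$ if and only if it is cluster-tilting in $\F$ and contains $\X$.
\end{thm*}

The purpose of this note is to give a simpler proof.
The argument in \cite[\S3]{FMP} first enlarges $\X$ to $\add(\X,\PR)$ and shows, using \cite[Rem.~3.22]{HLN}, that approximations by this subcategory can be chosen to be deflations.
It then applies a form of Wakamatsu's lemma and computes the double perpendicular category $\lperp{(\rperp{\X})}$.
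Functorial finiteness of $\rperp{\X}$ is obtained by a further construction, namely a cotorsion pair of Chang, Zhou and Zhu \cite[Prop.~2.4]{CZZ}, whose proof has to be adapted to remove a Krull--Schmidt hypothesis.

We replace these steps by one lemma (Lemma~\ref{l:key}).
Starting from a conflation $A\infl P\defl C$ with $P\in\PR$ and any right $\X$-approximation $X\to C$, one use of axiom $(\mathrm{ET4})^{\mathrm{op}}$ gives an object $K\in\rperp{\X}$ and two conflations
\[K\infl X\oplus P\defl C,\qquad A\infl K\defl X.\]
Since $\F$ is Frobenius, we are free to prescribe either $C$ or $A$.
Prescribing $C\in\rperp{\X}$, the first conflation shows that $\rperp{\X}$ has enough projectives, and identifies them.
Prescribing $A$, the second is a left $\rperp{\X}$-approximation.
The rest of the theorem is then formal.
Beyond the axioms, the proof needs only the long exact sequences of a conflation and their immediate consequences.

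The individual ingredients are not new.
The theorem has precursors for triangulated and exact categories in \cite[\S4]{IY} and \cite[\S II.2]{BIRS}, and for Krull--Schmidt extriangulated categories in \cite[Lem.~2.6]{CZZ}.
Obtaining a left approximation from a right approximation of a cosyzygy is an idea of Salce \cite{Salce}.
The factorisation used in Lemma~\ref{l:key} is familiar from exact categories \cite[proof of Prop.~2.12]{Buehler}, and pairs of conflations of the above shape occur in the dual of \cite[Prop.~1.20]{LN}.
The vanishing of $\EE(\X,K)$ and the final formal steps are argued essentially as in \cite{FMP}.
The simplification lies in obtaining both the Frobenius property and functorial finiteness from one diagram, taken straight from the axioms.

In Section~\ref{s:IY} we also reprove the comparison with triangulated categories \cite[Thm.~4.16]{FMP}, without using extriangulated functors or intermediate extriangulated quotients.
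For versions of this result outside the Frobenius setting, see Huerta \cite{Huerta}.

\begin{thm*}[Theorem~\ref{t:IY}]
In the situation of Theorem~\ref{t:main}, the stable category of $\rperp{\X}$ is triangle equivalent to the Iyama--Yoshino reduction of $\underline{\F}$ at $\X$.
\end{thm*}

\section{Background and definitions}
\label{s:background}

Let $\C$ be an extriangulated category \cite[Defn.~2.12]{NP}, linear over a field $\field$, with extension bifunctor $\EE$.
A conflation $A\infl B\defl C$ realises a class in $\EE(C,A)$.
The axioms are self-dual, and an extension-closed subcategory is extriangulated under the restriction of $\EE$ \cite[Rem.~2.18]{NP}.
We use three facts about conflations.

\begin{enumerate}[label=(E\arabic*)]
\item\label{e:add} \emph{Additivity} \cite[Defn.~2.10, Rem.~2.11]{NP}.
Direct sums of conflations are conflations.
A conflation $A\infl B\defl C$ realising $0$ has $B\cong A\oplus C$.
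For every $f\colon X\to C$, the map $(f\ 1)\colon X\oplus C\to C$ belongs to a split conflation $X\infl X\oplus C\defl C$.
\item\label{e:oct} \emph{Axiom $(\mathrm{ET4})^{\mathrm{op}}$} \cite[Rem.~2.22]{NP}.
Given conflations $A\infl U\overset{u}{\defl}V$ and $X\infl V\overset{v}{\defl}C$, there is an object $K$ with conflations $K\infl U\overset{vu}{\defl}C$ and $A\infl K\defl X$.
\item\label{e:les} \emph{Long exact sequences} \cite[Cor.~3.12]{NP}.
A conflation $A\infl B\defl C$ induces exact sequences
\begin{gather*}
\Hom(-,B)\to\Hom(-,C)\to\EE(-,A)\to\EE(-,B)\to\EE(-,C),\\
\Hom(B,-)\to\Hom(A,-)\to\EE(C,-)\to\EE(B,-)\to\EE(A,-).
\end{gather*}
\end{enumerate}

All subcategories are full.
For $\X\subseteq\C$, put
\[\rperp{\X}=\{M\in\C:\EE(\X,M)=0\},\qquad\lperp{\X}=\{M\in\C:\EE(M,\X)=0\}.\]
Both are closed under finite direct sums and summands, and under extensions by \ref{e:les}.
We write $\add(\X,\PR)$ for the closure of $\X\cup\PR$ under finite direct sums and summands.

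A \emph{right $\X$-approximation} of $M$ is a map $X\to M$, with $X\in\X$, through which all maps from objects of $\X$ to $M$ factor.
If every $M\in\C$ has one, then $\X$ is \emph{contravariantly finite}.
The dual notions are \emph{left approximation} and \emph{covariantly finite}, and \emph{functorially finite} means that both finiteness conditions hold.

\begin{definition}
A subcategory $\X$ is \emph{rigid} if $\EE(\X,\X)=0$.
A subcategory $\T$ is \emph{cluster-tilting} if it is functorially finite and $\lperp{\T}=\T=\rperp{\T}$.
\end{definition}

An object $P$ is projective exactly when $\EE(P,-)=0$, and dually for injectives \cite[Prop.~3.24]{NP}.
An extriangulated category $\F$ is \emph{Frobenius} if its projectives and injectives form the same subcategory $\PR$, and every object occurs both as the first term and as the last term of some conflation with middle term in $\PR$.

In this case $\underline{\F}=\F/(\PR)$ is triangulated \cite[Cor.~7.4, Rem.~7.5]{NP}, as follows.
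For each $A$, fix a conflation $A\infl P_A\defl\Sigma A$ with $P_A\in\PR$, realising $\delta_A$.
A map to $\Sigma A$ factors through $\PR$ precisely when it factors through $P_A\defl\Sigma A$, so \ref{e:les} gives an isomorphism
\begin{equation}
\label{eq:stable}
\stabHom(C,\Sigma A)\xrightarrow{\ \sim\ }\EE(C,A),\qquad h\mapsto h^*\delta_A,
\end{equation}
whose inverse we denote by $\delta\mapsto\hat\delta$.
The suspension $\Sigma$ is defined on a morphism $a\colon A\to A'$ by $(\Sigma a)^*\delta_{A'}=a_*\delta_A$, which makes \eqref{eq:stable} natural in both variables.
Up to isomorphism, the distinguished triangles are the sequences $A\to B\to C\xrightarrow{\hat\delta}\Sigma A$, where $A\infl B\defl C$ realises $\delta$.

We call $\F$ \emph{stably $2$-Calabi--Yau} if $\underline{\F}$ is Hom-finite and there is a natural isomorphism $\stabHom(M,\Sigma N)\cong\dual\stabHom(N,\Sigma M)$, where $\dual=\Hom_\field(-,\field)$.
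Since $\Sigma$ is an autoequivalence, \eqref{eq:stable} turns this into a condition on $\EE$ alone:
\begin{equation}
\label{eq:CY}
\dim_\field\EE(M,N)<\infty\quad\text{and}\quad\EE(M,N)\cong\dual\EE(N,M)\text{ naturally in $M,N$}.
\end{equation}
It implies that $\rperp{\X}=\lperp{\X}$ for every $\X\subseteq\F$.

\section{Reduction at a rigid subcategory}
\label{s:reduction}

\begin{lemma}
\label{l:key}
Let $\X$ be a contravariantly finite rigid subcategory of an extriangulated category, and let $A\infl B\overset{p}{\defl}C$ be a conflation with $B\in\rperp{\X}$.
Then there are objects $X\in\X$ and $K\in\rperp{\X}$, and conflations
\[K\infl X\oplus B\defl C,\qquad A\infl K\defl X.\]
\end{lemma}
\begin{proof}
Choose a right $\X$-approximation $f\colon X\to C$, and factor the map $(f\ p)$ as
\[X\oplus B\xrightarrow{\ 1\oplus p\ }X\oplus C\xrightarrow{\ (f\ 1)\ }C.\]
By \ref{e:add}, the two factors are deflations, in conflations starting at $A$ and $X$ respectively.
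Now \ref{e:oct} gives both of the required conflations, as the left-hand column and the top row of
\[\begin{tikzcd}
A\arrow[infl]{r}\arrow[equal]{d}&K\arrow[defl]{r}\arrow[infl]{d}&X\arrow[infl]{d}\\
A\arrow[infl]{r}&X\oplus B\arrow[defl]{r}{1\oplus p}\arrow[defl]{d}[swap]{(f\ p)}&X\oplus C\arrow[defl]{d}{(f\ 1)}\\
&C\arrow[equal]{r}&C.
\end{tikzcd}\]
For $X'\in\X$, the first map in the exact sequence
\[\Hom(X',X\oplus B)\to\Hom(X',C)\to\EE(X',K)\to\EE(X',X\oplus B)=0\]
is surjective by the choice of $f$.
Hence $K\in\rperp{\X}$.
\end{proof}

When the category is triangulated and $B=0$, the two conflations are rotations of the same triangle on $f$.
Thus the lemma is a substitute for rotation, which is not available in a general extriangulated category.

The next result contains Theorem~\ref{t:main}, since its hypothesis $\rperp{\X}=\lperp{\X}$ holds in any stably $2$-Calabi--Yau category.

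\begin{theorem}
\label{t:reduction}
Let $\F$ be a Frobenius extriangulated category with projective-injectives $\PR$, and let $\X\subseteq\F$ be rigid and functorially finite, with $\rperp{\X}=\lperp{\X}$.
Then the extension-closed subcategory $\Z=\rperp{\X}$ has the following properties.
\begin{enumerate}
\item\label{i:Frob} It is Frobenius, with projective-injectives $\W=\add(\X,\PR)$.
\item\label{i:ff} It is functorially finite in $\F$.
\item\label{i:ct} Its cluster-tilting subcategories are exactly the cluster-tilting subcategories of $\F$ containing $\X$.
\item\label{i:CY} If $\F$ is stably $2$-Calabi--Yau, then so is $\Z$.
\item\label{i:wic} If $\F$ is weakly idempotent complete, then so is $\Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\W\subseteq\Z$ and $\EE(\W,\Z)=0=\EE(\Z,\W)$, so the objects of $\W$ are projective and injective in $\Z$.
Lemma~\ref{l:key} applies to every conflation with middle term in $\PR$, and our hypotheses are self-dual.

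\ref{i:Frob} Let $M\in\Z$.
Applying Lemma~\ref{l:key} to a conflation $N\infl P\defl M$ with $P\in\PR$ gives a conflation $K\infl X\oplus P\defl M$ in $\Z$, with middle term in $\W$.
So $\Z$ has enough projectives.
If $M$ is projective in $\Z$, then this conflation splits, and $M\in\W$.
Dually, $\Z$ has enough injectives, and they all lie in $\W$.

\ref{i:ff} Let $M\in\F$.
Applying Lemma~\ref{l:key} to a conflation $M\infl P\defl N$ with $P\in\PR$ gives a conflation $M\infl K\defl X$ with $K\in\Z$ and $X\in\X$.
Since $\EE(X,\Z)=0$, the map $M\to K$ is a left $\Z$-approximation by \ref{e:les}.
Right approximations exist by duality.

\ref{i:ct} A cluster-tilting subcategory of $\Z$ contains the projective objects of $\Z$, hence contains $\X$.
A cluster-tilting subcategory $\T$ of $\F$ containing $\X$ satisfies $\T=\rperp{\T}\subseteq\Z$.
So we need only compare the two notions when $\X\subseteq\T\subseteq\Z$.
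Then $\rperp{\T}$ and $\lperp{\T}$, formed in $\F$, already lie in $\Z$, so they are also the perpendicular categories formed in $\Z$.
If $\T$ is functorially finite in $\F$, then it is so in $\Z$.
The converse follows from \ref{i:ff}: if $Z\to M$ is a right $\Z$-approximation and $T\to Z$ is a right $\T$-approximation, then their composite is a right $\T$-approximation, and dually.

\ref{i:CY} The category $\Z$ is Frobenius by \ref{i:Frob}, and \eqref{eq:CY} restricts from $\F$ to $\Z$.

\ref{i:wic} Weak idempotent completeness means that every retraction has a kernel.
The kernel in $\F$ of a retraction in $\Z$ is a summand of its domain, and so lies in $\Z$.
\end{proof}

\begin{remark}
If $\F$ merely has enough projectives $\PR$ and enough injectives $\Ical$, then $\PR\subseteq\lperp{\X}=\Z$ and $\Ical\subseteq\rperp{\X}=\Z$, so Lemma~\ref{l:key} and its dual still apply.
The same proof gives \ref{i:ff}, \ref{i:ct} and \ref{i:wic}, and shows that $\Z$ has enough projectives $\add(\X,\PR)$ and enough injectives $\add(\X,\Ical)$.
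\end{remark}

\section{Comparison with Iyama--Yoshino reduction}
\label{s:IY}

This section is not needed for Theorem~\ref{t:main}.
Keep the notation of Theorem~\ref{t:reduction}, and suppose that $\F$ is stably $2$-Calabi--Yau.
By \eqref{eq:stable}, the perpendicular category $\Z'$ of $\X$ in $\underline{\F}$ has the same objects as $\Z$.

The \emph{Iyama--Yoshino reduction} of $\underline{\F}$ at $\X$ is the quotient $\Z'/\add(\X)$, triangulated in the following way \cite[\S4]{IY}.
For each $A\in\Z'$, choose a triangle
\begin{equation}
\label{eq:IY}
A\to W_A\to A\sh\to\Sigma A
\end{equation}
in $\underline{\F}$ whose first map is a left $\add(\X)$-approximation.
The suspension $a\sh$ of $a\colon A\to A'$ is the third component of a morphism between the triangles \eqref{eq:IY} that extends $a$.
Any triangle $A\to B\to C\to\Sigma A$ with $A,B,C\in\Z'$ admits a morphism to \eqref{eq:IY} which is the identity on $A$.
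Writing $h$ for its third component, the sequences $A\to B\to C\xrightarrow{h}A\sh$ are, up to isomorphism, the distinguished triangles.

Both this structure and that of a stable category are independent of the choices made, up to triangle equivalence.
It is known that the two constructions follow the same pattern; see \cite[\S7]{NP} and \cite[\S4]{FMP}.
We check that, with matching choices, they are identical.

\begin{theorem}
\label{t:IY}
The identity on objects induces a triangle equivalence $\underline{\Z}\simeq\Z'/\add(\X)$.
\end{theorem}
\begin{proof}
In both categories, the morphisms are those of $\Z$ modulo the ideal generated by the objects of $\X$ and $\PR$.
So we may identify the underlying additive categories.

For each $A\in\Z$, choose a conflation $A\infl W_A\defl A\sh$ in $\Z$ with $W_A\in\W$, realising $\varepsilon_A$, and use these to triangulate $\underline{\Z}$.
In $\underline{\F}$ we obtain a triangle with connecting map $\hat\varepsilon_A\colon A\sh\to\Sigma A$.
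Here $W_A\in\add(\X)$, and $A\to W_A$ is a left $\add(\X)$-approximation because $\EE(A\sh,\X)=0$.
We take this triangle as \eqref{eq:IY}.

For $a\colon A\to A'$, the morphism $a\sh$ satisfies $\hat\varepsilon_{A'}\circ a\sh=\Sigma a\circ\hat\varepsilon_A$ in $\underline{\F}$.
By \eqref{eq:stable}, this says that $(a\sh)^*\varepsilon_{A'}=a_*\varepsilon_A$, which is the equation defining the suspension of $a$ in $\underline{\Z}$.

Now consider a triangle $A\to B\to C\to\Sigma A$ in $\underline{\F}$ with $A,B,C\in\Z'$.
Its last map is $\hat\delta$ for some $\delta\in\EE(C,A)$.
It is therefore isomorphic, by the identity on $A$ and $C$, to the image of a conflation realising $\delta$.
This conflation lies in $\Z$, and every conflation of $\Z$ arises in this way.
The Iyama--Yoshino connecting map $h$ satisfies $\hat\varepsilon_A\circ h=\hat\delta$, that is, $h^*\varepsilon_A=\delta$.
This is the equation defining the connecting map of the conflation in $\underline{\Z}$, so the two classes of distinguished triangles agree.
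\end{proof}

\end{document}
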